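\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Le}{\leqslant}
\newcommand{\Ge}{\geqslant}
\newcommand{\tp}{\widetilde\partial}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Quot}{Quot}

\title{A short proof of the effective differential Nullstellensatz}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short elementary proof of the upper bound of Gustavson, Kondratieva, and
Ovchinnikov for the effective differential Nullstellensatz with several commuting
derivations. Their argument follows a sequence of radical ideals and relies on degree
bounds for radicals, B\'ezout's inequality, and the effective polynomial Nullstellensatz.
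We replace all of this by one valuation, Noether normalization, and the Cayley--Hamilton
theorem. The resulting bound is smaller and has no unspecified constants. It also applies
to membership in radical differential ideals, whatever the degree of the polynomial tested.
\end{abstract}

\section{Introduction}

Let $F=0$ be a system of polynomial PDEs over a differential field $K$ of characteristic
zero. By the differential Nullstellensatz, the system has no solution in any differential
extension of $K$ exactly when, for some $k$, the derivatives of the elements of $F$ of
order at most $k$ generate the unit ideal. The effective version asks for a value of $k$
that depends only on the number $m$ of derivations, the number $n$ of unknowns, and the
order $h$ and degree $D$ of the system. Such a value turns the consistency of $F=0$ into a
question about polynomial equations.

For example, take the inconsistent system
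\[
y'=1,\qquad y^D=0.
\]
Differentiating $D$ times yields $D!=0$. Fewer differentiations yield no contradiction,
because $y=t$ satisfies both equations modulo $t^D$. In general, a zero of the
differentiated system is an approximate solution in power series. So one has to show that
a system with a sufficiently accurate approximate solution has an exact one.

Our main result, Theorem~\ref{thm:main}, shows that, for $D\Ge2$, one can take
\begin{equation}\label{eq:new}
k=D^{3^{N+1}},\qquad N=n\alpha_T,\qquad \alpha_T=\binom{T+m}{m},
\end{equation}
where $T=T_h^{m,n}$ is a combinatorial quantity that does not depend on $D$. This implies,
for all values of the parameters (Corollary~\ref{cor:GKO}), the bound
\begin{equation}\label{eq:old}
k\Le\left(n\alpha_{T-1}D\right)^{2^{O\left(n^3\alpha_T^3\right)}}
\end{equation}
of Gustavson, Kondratieva, and Ovchinnikov \cite[Theorem~3.4]{GKO}, with the same $T$.

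The problem goes back to Seidenberg~\cite{Seidenberg}. Bounds for $m=1$ were obtained by
Grigoriev~\cite{Grigoriev} and, for constant coefficients, by D'Alfonso, Jeronimo, and
Solern\'o~\cite{DJS}. A bound of Ackermann type for all $m$ was given in~\cite{GKOS}. The
number $T$ comes from the work of Pierce~\cite{Pierce} and of Freitag and Le\'on
S\'anchez~\cite{FS}, and was studied further in~\cite{LO,GL}. The proof of~\eqref{eq:old}
repeatedly differentiates an ideal, takes the radical, and eliminates variables. In each
round, it bounds the degrees of generators of the radical, bounds a Noether exponent
by~\cite{Jelonek}, and converts that exponent into a number of differentiations. For $m=1$,
Ovchinnikov, Pogudin, and Vo~\cite{OPV} found a more economical argument with an explicit
bound. It still uses Noether exponents and degrees of varieties, within a recursion over
prime components.

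In the present paper, we fix one approximate solution and let $v(f)$ be the order of
vanishing of $f$ on it. We run Noether normalization on polynomials of small degree and
large $v$ until it stops. This produces a prime ideal $P$ with a \emph{gap}: for some $s$,
a polynomial of small degree has $v>s$ if it lies in $P$ and $v<s$ if it does not. A
derivation lowers $v$ by at most one and does not raise the degree, so it cannot carry a
polynomial across the gap. Thus $P$ is compatible with the derivations, and a theorem of
Pierce, the same one that ends the argument in~\cite{GKO}, gives an exact solution. We
include a proof of that theorem, so that only textbook algebra is assumed.

Several of the ideas have earlier sources. Lowering the dimension one step at a time, with
control of degrees, is the strategy of Hrushovski and Pillay~\cite{HP} and
of~\cite{DJS,FS,GKO,OPV}. That compatibility of a prime ideal with a derivation can be
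tested in bounded degree is a key point of~\cite{OPV}. Measuring an ideal by its order of
vanishing along a power series, and passing to a prime component of large order, is
familiar from Nesterenko's multiplicity estimates~\cite{Nesterenko}. The ingredients of
Lemmas~\ref{lem:val} and~\ref{lem:chain} are classical. Our contribution is to combine
them into Lemma~\ref{lem:gap} and to derive the theorem from it.

Section~\ref{sec:defs} fixes the notation and states Pierce's theorem.
Section~\ref{sec:main} proves the main result and evaluates it for $m=1,2$.
Section~\ref{sec:pierce} contains the proof of Pierce's theorem.

\section{Basic definitions}\label{sec:defs}

We refer to~\cite{Kolchin} for background. Throughout, $K$ is a field of characteristic
zero with commuting derivations $\Delta=\{\partial_1,\ldots,\partial_m\}$, and $m,n\Ge1$.
Let $\Theta$ be the set of operators $\theta=\partial_1^{e_1}\cdots\partial_m^{e_m}$, with
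$\ord\theta=e_1+\ldots+e_m$. The ring of differential polynomials is
$R=K\{y_1,\ldots,y_n\}$. Its \emph{variables} are the symbols $u=\theta y_i$, with
$\ord u=\ord\theta$. The \emph{derivatives} of a variable $u$ are the variables
$\theta u$, including $u$ itself. The variables of order at most $l$ generate a polynomial
ring $R_l$ over $K$. There are $n\alpha_l$ of them, where $\alpha_l=\binom{l+m}{m}$ and
$\alpha_{-1}=0$. For $\partial\in\Delta$, we have $\partial R_{l-1}\subset R_l$ and
$\deg\partial f\Le\deg f$.

For $F\subset R_h$, we write $[F]$ for the differential ideal generated by $F$, and
\[
(F)^{(k)}=\big(\theta f\mid f\in F,\ \ord\theta\Le k\big)\subset R.
\]
Whether an element of $R_h$ lies in $(F)^{(k)}$, or in its radical, does not change if the
ideal is formed in $R_{h+k}$ instead of $R$.

We use the standard rule for extending a derivation $\partial\colon E\to L$, where
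$E\subset L$ are fields of characteristic zero, to $E(b)$ with $b\in L$. If $b$ is
transcendental over $E$, the value at $b$ can be prescribed freely. If $b$ is algebraic
over $E$, there is exactly one extension, and its value at $b$ lies in the field generated
by $E$, $\partial E$, and $b$.

A \emph{differential kernel of length $l$} is a family $a=(a_u)_{\ord u\Le l}$ in a field
extension of $K$ such that each $\partial\in\Delta$ extends to a derivation
\[
\tp\colon K(a_u\mid\ord u<l)\to K(a)\quad\text{with}\quad\tp a_u=a_{\partial u}.
\]
Let $\mathfrak L$ be the largest length of a sequence of variables $u_1,u_2,\ldots$ in
which $\ord u_i\Le2^ih$ and no term is a derivative of another term. It is finite by the
lemmas of Dickson and K\"onig. The number $T=T_h^{m,n}$ of~\cite{FS,GKO} is
(see \cite[Section~1]{LO} and, for $m=1$, \cite[Section~3.3]{GKO})
\[
T=h\quad\text{if } m=1,\qquad\qquad T=2^{\mathfrak L+1}h\quad\text{if } m\Ge2.
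\]

\begin{theo}[{Pierce \cite[Theorems~4.3 and~4.10]{Pierce}; Lando \cite{Lando} for $m=1$}]
\label{thm:pierce}
For every differential kernel $a$ of length $T$, there are $\eta_1,\ldots,\eta_n$ in a
differential field extension of $K$ such that $\theta\eta_i=a_{\theta y_i}$ whenever
$\ord\theta\Le h$.
\end{theo}

\section{Main result}\label{sec:main}

Section~\ref{sec:prep} consists of three lemmas, of which only the first involves
derivations. The theorem is deduced from them in Section~\ref{sec:thm}.

\subsection{Preparation}\label{sec:prep}

A \emph{valuation} on a $K$-algebra will mean a map $v$ to $\N\cup\{\infty\}$ such that
$v(0)=\infty$, $v(c)=0$ for $c\in K\setminus\{0\}$, and
\[
v(fg)=v(f)+v(g),\qquad v(f+g)\Ge\min\{v(f),v(g)\}.
\]
Nonzero elements may have the value $\infty$. Since $v\Ge0$, a lower bound for $v$ on the
generators of an ideal holds on the whole ideal.

\begin{lemma}\label{lem:val}
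Let $\mathfrak p$ be a prime ideal of $R$, not necessarily differential. Then
\[
v(f)=\inf\{\ord\theta\mid\theta f\notin\mathfrak p\}
\]
is a valuation on $R$, and $v(\partial f)\Ge v(f)-1$ for all $f\in R$ and
$\partial\in\Delta$.
\end{lemma}

\begin{proof}
By the Leibniz rule, the Taylor map
\[
R\to(R/\mathfrak p)[[t_1,\ldots,t_m]],\qquad
f\mapsto\sum_{e\in\N^m}\big(\partial_1^{e_1}\cdots\partial_m^{e_m}f\bmod\mathfrak p\big)\,
\frac{t_1^{e_1}\cdots t_m^{e_m}}{e_1!\cdots e_m!}
\]
is a ring homomorphism, and $v(f)$ is the order of the image of $f$. As $R/\mathfrak p$ is
a domain containing $K$, this order is a valuation. The inequality is immediate from the
definition of $v$.
\end{proof}

Let $B=K[x_1,\ldots,x_N]$. A \emph{chain of length $j$}, where $0\Le j\Le N$, consists of
a basis $z_1,\ldots,z_N$ of the linear forms in $B$ and nonconstant polynomials
$p_1,\ldots,p_j$ such that
\[
p_i\in K[z_i,\ldots,z_N]\quad\text{and}\quad
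z_i^{d_i}\text{ occurs in $p_i$ with coefficient }1,\quad\text{where } d_i=\deg p_i.
\]
To a chain we attach
\[
I=(p_1,\ldots,p_j),\qquad C=K[z_{j+1},\ldots,z_N],\qquad q=d_1\cdots d_j.
\]
The ring $B/I$ arises from $C$ by adjoining roots of the monic polynomials
$p_j,\ldots,p_1$ in turn. Hence it is a free $C$-module of rank $q$, with a basis formed
by the monomials $\mu=z_1^{e_1}\cdots z_j^{e_j}$, $0\Le e_i<d_i$. Division by $p_i$ with
respect to $z_i$ does not raise the total degree. Dividing by $p_1,\ldots,p_j$ in this
order, we can therefore write every $g\in B$ as
\begin{equation}\label{eq:nf}
g\equiv\sum_\mu c_\mu\,\mu\pmod I,\qquad c_\mu\in C,\quad\deg c_\mu\Le\deg g-\deg\mu.
\end{equation}

\begin{lemma}\label{lem:chain}
For every chain, there are prime ideals $P_1,\ldots,P_l\supset I$, $1\Le l\Le q$, with
$P_1\cdots P_l\subset I$, such that each $P=P_i$ has the following properties.
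\begin{enumerate}
\item[\rm(i)] For every $g\in B\setminus P$, the ideal $P+(g)$ contains a nonzero $c\in C$
with $\deg c\Le q\deg g$.
\item[\rm(ii)] Let $S\subset\{x_1,\ldots,x_N\}$ give a transcendence basis of $\Quot(B/P)$
over $K$, and let $u$ be one of the remaining variables. Then $P\cap K[S,u]$ is generated
by one nonzero polynomial of degree at most $q$.
\end{enumerate}
\end{lemma}

\begin{proof}
The algebra $E=(B/I)\otimes_C\Quot(C)$ contains $B/I$ and has dimension $q$ over
$\Quot(C)$. It has a composition series of length $l\Le q$. The annihilators of the
factors of this series are maximal ideals of $E$ whose product is zero. Let
$P_1,\ldots,P_l$ be their preimages in $B$. Then $P_1\cdots P_l\subset I\subset P_i$ and
$P_i\cap C=0$.

(i) By~\eqref{eq:nf}, the $(\mu,\nu)$-entry of the matrix of multiplication by $g$ on
$B/I$ has degree at most $\deg g+\deg\mu-\deg\nu$. In each term of a principal minor of
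this matrix, the differences $\deg\mu-\deg\nu$ add up to zero. So the Cayley--Hamilton
theorem gives
\[
g^q+c_1g^{q-1}+\ldots+c_q\in I\subset P,\qquad c_i\in C,\quad\deg c_i\Le i\deg g.
\]
Since $g\notin P$, not all $c_i$ are zero. If $c_i$ is the last nonzero one, then
cancelling $g^{q-i}$ modulo $P$ shows that $c_i\in P+(g)$.

(ii) The domain $B/P$ is finite over its subring $C$, so $S$ has $r=N-j$ elements. The
prime ideal $P\cap K[S,u]$ has height one, so it is generated by one polynomial, of degree
$d$, say. For $t\Ge d$, the elements of $K[S,u]$ of degree at most $t$ span a subspace of
$B/P$ of dimension
\[
\binom{t+r+1}{r+1}-\binom{t-d+r+1}{r+1}=d\,\frac{t^r}{r!}+O\big(t^{r-1}\big).
\]
By~\eqref{eq:nf}, this dimension is at most $q\binom{t+r}{r}$. Letting $t\to\infty$, we
obtain $d\Le q$.
\end{proof}

\begin{lemma}\label{lem:gap}
Let $v$ be a valuation on $B$, $D\Ge2$, and $k=D^{3^{N+1}}$. There exist a prime ideal
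$P\subset B$ and integers $\delta\Ge D$ and $1\Le s\Le k$ such that
\begin{enumerate}
\item[\rm(a)] $v(f)>s$ for all $f\in P$;
\item[\rm(b)] if $\deg g\Le\delta$ and $v(g)\Ge s$, then $g\in P$;
\item[\rm(c)] $P$ has property {\rm(ii)} of Lemma~\ref{lem:chain}, with $\delta$ in place
of $q$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call a chain of length $j$ \emph{admissible} if
\[
q\Le D^{3^j}\quad\text{and}\quad v(p_i)\Ge k\big/D^{3^j},\quad 1\Le i\Le j.
\]
A chain of length $0$ is admissible. Take an admissible chain of the largest length $j$,
and put $\delta=D^{3^j}$ and $s=k/\delta^3$. Then $s$ is a positive integer,
$q\Le\delta$, and $v\Ge s\delta^2$ on $I$. We claim that
\begin{equation}\label{eq:max}
v(c)<s\quad\text{for all nonzero } c\in C\text{ with }\deg c\Le\delta^2.
\end{equation}
Suppose that $c$ violates this. Then $v(c)\Ge1$, so $c\notin K$ and $j<N$. As $K$ is
infinite, after a linear change of $z_{j+1},\ldots,z_N$ and a scaling of $c$, the monomial
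$z_{j+1}^{\deg c}$ occurs in $c$ with coefficient $1$. Now $p_1,\ldots,p_j,c$ is a chain.
It is admissible, because $q\deg c\Le\delta^3$ and $v\Ge k/\delta^3$ on all its members.
This contradicts the choice of $j$ and proves~\eqref{eq:max}.

Let $P_1,\ldots,P_l$ be given by Lemma~\ref{lem:chain}. If every $P_i$ contained an
element $f_i$ with $v(f_i)\Le s$, then $f_1\cdots f_l\in I$ would have value at most
$s\delta<s\delta^2$, which is impossible. So some $P=P_i$ satisfies~(a). It satisfies~(c)
because $q\Le\delta$. Finally, let $\deg g\Le\delta$ and $v(g)\Ge s$. Then $v\Ge s$ on
$P+(g)$. If $g$ were not in $P$, Lemma~\ref{lem:chain}(i) would give an element of
$P+(g)$ contradicting~\eqref{eq:max}. This proves~(b).
\end{proof}

\subsection{Main result}\label{sec:thm}

\begin{theo}\label{thm:main}
Let $h\Ge0$, $D\Ge2$, and let $F\subset R_h$ consist of polynomials of degree at most $D$.
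Put $N=n\alpha_T$ and $k=D^{3^{N+1}}$. Then
\[
\sqrt{[F]}\cap R_h=\sqrt{(F)^{(k)}}\cap R_h.
\]
In particular, $1\in[F]$ if and only if $1\in(F)^{(k)}$.
\end{theo}

\begin{proof}
The inclusion $\supset$ is clear. Let $g\in R_h\setminus\sqrt{(F)^{(k)}}$. Choose a prime
ideal $\mathfrak p\supset(F)^{(k)}$ of $R$ with $g\notin\mathfrak p$, and let $v$ be the
valuation of Lemma~\ref{lem:val}. Then $v(g)=0$ and $v>k$ on $F$. Apply
Lemma~\ref{lem:gap} to the restriction of $v$ to $B=R_T$. By~(a) and~(b), we have
$g\notin P$ and $F\subset P$. Moreover, for every $\partial\in\Delta$,
\begin{equation}\label{eq:stable}
f\in P\cap R_{T-1},\quad\deg f\Le\delta\quad\Longrightarrow\quad\partial f\in P.
\end{equation}
Indeed, $\partial f\in R_T$, $\deg\partial f\Le\delta$, and
$v(\partial f)\Ge v(f)-1\Ge s$ by~(a), so~(b) applies.

Let $a_u$ be the image of the variable $u$ in $L=\Quot(R_T/P)$, and let
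$L'=K(a_u\mid\ord u<T)$. We show that $a$ is a differential kernel. Choose a set $S'$ of
variables of order less than $T$ that gives a transcendence basis of $L'$ over $K$, and
enlarge it to a set $S$ of variables that gives one of $L$. Each $\partial\in\Delta$
extends to a derivation $\tp\colon L'\to L$ with $\tp a_u=a_{\partial u}$ for $u\in S'$.

Let $u\notin S'$ have order less than $T$. Then $a_u$ is algebraic over
$K(a_x\mid x\in S')$, so $u\notin S$. Let $f$ be the generator of $P\cap K[S,u]$ given
by~(c). It divides a nonzero element of $K[S',u]$, so $f\in K[S',u]\subset R_{T-1}$.
By~\eqref{eq:stable}, $\partial f\in P$. Both $f$ and $\partial f$ thus vanish at $a$, and
the chain rule gives
\[
0=\tp\big(f(a)\big)-(\partial f)(a)
=\frac{\partial f}{\partial u}(a)\cdot\big(\tp a_u-a_{\partial u}\big).
\]
Since $P\cap K[S]=0$, the polynomial $f$ involves $u$. Hence $\partial f/\partial u$ is
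nonzero and has smaller degree than $f$, so it does not lie in $P$. Therefore
$\tp a_u=a_{\partial u}$, and $a$ is a kernel.

By Theorem~\ref{thm:pierce}, there is a tuple $\eta$ in a differential field extension of
$K$ at which $F$ vanishes and $g$ does not. Thus $g\notin\sqrt{[F]}$.
\end{proof}

We now recover~\eqref{eq:old}, including the degenerate cases in which its base is $0$
or $1$.

\begin{cor}[{cf. \cite[Theorem~3.4]{GKO}}]\label{cor:GKO}
Let $h,D\Ge0$, and let $F\subset R_h$ consist of polynomials of degree at most $D$. Then
$1\in[F]$ if and only if $1\in(F)^{(k)}$ for some
\[
k\Le\left(n\alpha_{T-1}D\right)^{2^{4n\alpha_T}}.
\]
\end{cor}

\begin{proof}
Put $b=n\alpha_{T-1}D$. If $b\Ge2$, then $b\Ge D$. Apply Theorem~\ref{thm:main} with $b$
in place of $D$, and note that $3^{N+1}\Le2^{4N}$. If $b\Le1$, it is enough to find a
solution of $F=0$ under the assumption $1\notin(F)^{(b)}$.

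If $b=0$, then $D=0$ or $h=0$, so $F\subset R_0$. By Hilbert's Nullstellensatz, $F$ has a
zero over the algebraic closure of $K$, which is a differential extension of $K$.

If $b=1$, then $n=D=T=1$. As $T$ is even for $m\Ge2$, we have $m=h=1$. So the $K$-span $V$
of $F$ consists of polynomials of degree at most one in $y,y'$, and $1\notin V$. Suppose
that $y-c\in V$ for some $c\in K$. Then each $f\in F$ is congruent to $f(c)\in K$ modulo
$(F)^{(1)}$, which forces $f(c)=0$. Otherwise, $V$ is zero or is spanned by one polynomial
$y'-\beta y-\gamma$. The latter has a zero in $K(y)$, with the derivation extended by
$y'=\beta y+\gamma$.
\end{proof}

The statement on radicals in Theorem~\ref{thm:main} also improves on
\cite[Corollary~3.5]{GKO}, where the bound involves $T_h^{m,n+1}$ and the degree of the
polynomial being tested. For $m=1$, a statement of this kind is \cite[Theorem~3]{OPV}.

\subsection{Small numbers of derivations}

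For $m=1$, we have $N=n(h+1)$, and~\eqref{eq:new} reads $k=D^{3^{n(h+1)+1}}$. In this
case, the bound of~\cite{OPV}, which is at most $D^{2^{N+1}}$, is sharper than ours.

The proof of Theorem~\ref{thm:main} uses only that $T\Ge h$ and that
Theorem~\ref{thm:pierce} holds. Any other number with these two properties can thus
replace $T$. For $m=2$, Gustavson and Le\'on S\'anchez~\cite{GL} showed that
Theorem~\ref{thm:pierce} holds with $2^nh$ in place of $T$. With their result, one can
take $N=n\binom{2^nh+2}{2}$ in~\eqref{eq:new}. The bound is then polynomial in $D$,
double-exponential in $h$, and triple-exponential in $n$.

\section{Extension of differential kernels}\label{sec:pierce}

Nothing in this section is new. We give Pierce's argument~\cite{Pierce} (see also
\cite[Section~3]{GL}) to make the paper self-contained.

\begin{proof}[Proof of Theorem~\ref{thm:pierce}]
Order the variables $\partial_1^{e_1}\cdots\partial_m^{e_m}y_i$ lexicographically by
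$(e_1+\ldots+e_m,i,e_1,\ldots,e_m)$. Then $u<\partial_iu$, and $x<u$ is equivalent to
$\partial_ix<\partial_iu$. Write $L_u=K(a_x\mid x<u)$, and call $u$ a \emph{leader} if
$a_u$ is algebraic over $L_u$. If $u$ is a leader of order less than $T$, then
$a_{\partial_iu}=\tp_ia_u\in L_{\partial_iu}$, so $\partial_iu$ is a leader too. Call a
leader \emph{minimal} if it is not a derivative of another leader.

If $m=1$, put $l=h$. If $m\Ge2$, then, by the definition of $\mathfrak L$, there is an
$i$, $1\Le i\Le\mathfrak L+1$, such that no minimal leader has its order in the interval
$(2^{i-1}h,2^ih]$; put $l=2^ih$. In both cases, $h\Le l\Le T$. Discard all $a_u$ with
$\ord u>l$. For $m\Ge2$, the remaining minimal leaders have order at most $l/2$. Let
$\Lambda$ be the set of all derivatives of the remaining minimal leaders.

We choose new elements $a_w$, $\ord w>l$, in increasing order of $w$. Before $a_w$ is
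chosen, the following will hold:
\begin{enumerate}
\item[(1)] each $\partial_i$ extends to a derivation
$\tp_i\colon K(a_u\mid\partial_iu<w)\to L_w$ with $\tp_ia_u=a_{\partial_iu}$;
\item[(2)] a variable $u<w$ is a leader if and only if $u\in\Lambda$.
\end{enumerate}
Both are true for the least $w$ of order $l+1$. For a given $w$, let $w_i$ denote the
variable with $\partial_iw_i=w$, if there is one. In that case $\tp_i$ is defined on
$L_{w_i}$, and we must extend it so that $a_{w_i}\mapsto a_w$. If $w_i\notin\Lambda$, this
is possible for any choice of $a_w$. If $w_i\in\Lambda$, then $\tp_i$ extends uniquely to
$L_{w_i}(a_{w_i})$, with $b_i:=\tp_ia_{w_i}\in L_w$. If no $w_i$ lies in $\Lambda$, then
$w\notin\Lambda$, and we take $a_w$ transcendental over $L_w$. Otherwise, $w\in\Lambda$,
and we take $a_w$ to be the common value of the $b_i$. Both choices preserve (1) and~(2).
It remains to check that $b_i=b_j$ whenever $i\ne j$ and $w_i,w_j\in\Lambda$. This can
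arise only for $m\Ge2$.

Write $w=\partial_i\partial_jx$, and suppose first that $x\in\Lambda$. The commutator
$\tp_i\tp_j-\tp_j\tp_i$ is a derivation from $L_x(a_x)$ to $L_w$. By~(1), it vanishes on
$L_x$. Since $a_x$ is algebraic over $L_x$, it also vanishes at $a_x$, that is, $b_i=b_j$.

In general, $w_i$ and $w_j$ are derivatives of minimal leaders $p$ and $p'$, respectively.
The least common derivative of $p$ and $p'$ has order at most $l<\ord w$. Hence some $w_e$
is a derivative of both $p$ and $p'$. If $e\ne i$, write $w=\partial_i\partial_ex$. As
$w_i$ and $w_e$ are both derivatives of $p$, a comparison of exponents shows that $x$ is
one too. So $b_i=b_e$ by the previous paragraph. In the same way, $b_j=b_e$.

The $\tp_i$ are now derivations of the field generated over $K$ by all the $a_u$. They
commute, because they commute on $K$ and on the generators. We take $\eta_i=a_{y_i}$.
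\end{proof}

\small
\begin{thebibliography}{99}

\bibitem{DJS} L.~D'Alfonso, G.~Jeronimo, and P.~Solern\'o. Effective differential
Nullstellensatz for ordinary DAE systems with constant coefficients. \emph{J. Complexity}
30 (2014), 588--603.

\bibitem{FS} J.~Freitag and O.~Le\'on S\'anchez. Effective uniform bounding in partial
differential fields. \emph{Adv. Math.} 288 (2016), 308--336.

\bibitem{GKOS} O.~Golubitsky, M.~Kondratieva, A.~Ovchinnikov, and A.~Szanto. A bound for
orders in differential Nullstellensatz. \emph{J. Algebra} 322 (2009), 3852--3877.

\bibitem{Grigoriev} D.~Grigoriev. Complexity of quantifier elimination in the theory of
ordinary differential equations. In \emph{EUROCAL '87}, Lecture Notes in Comput. Sci. 378,
Springer, 1989, 11--25.

\bibitem{GKO} R.~Gustavson, M.~Kondratieva, and A.~Ovchinnikov. New effective differential
Nullstellensatz. \emph{Adv. Math.} 290 (2016), 1138--1158. Numbering as in arXiv:1411.1000
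(November 2014).

\bibitem{GL} R.~Gustavson and O.~Le\'on S\'anchez. Effective bounds for the consistency of
differential equations. \emph{J. Symbolic Comput.} 89 (2018), 41--72.

\bibitem{HP} E.~Hrushovski and A.~Pillay. Effective bounds for the number of
transcendental points on subvarieties of semi-abelian varieties. \emph{Amer. J. Math.} 122
(2000), 439--450.

\bibitem{Jelonek} Z.~Jelonek. On the effective Nullstellensatz. \emph{Invent. Math.} 162
(2005), 1--17.

\bibitem{Kolchin} E.~R. Kolchin. \emph{Differential Algebra and Algebraic Groups}.
Academic Press, 1973.

\bibitem{Lando} B.~Lando. Jacobi's bound for the order of systems of first order
differential equations. \emph{Trans. Amer. Math. Soc.} 152 (1970), 119--135.

\bibitem{LO} O.~Le\'on S\'anchez and A.~Ovchinnikov. On bounds for the effective
differential Nullstellensatz. \emph{J. Algebra} 449 (2016), 1--21.

\bibitem{Nesterenko} Yu.~V. Nesterenko. Multiplicity estimates for solutions of algebraic
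differential equations. In \emph{Introduction to Algebraic Independence Theory}, Lecture
Notes in Math. 1752, Springer, 2001, 149--165.

\bibitem{OPV} A.~Ovchinnikov, G.~Pogudin, and T.~N. Vo. Bounds for elimination of unknowns
in systems of differential-algebraic equations. \emph{Int. Math. Res. Not.} (2022);
arXiv:1610.04022.

\bibitem{Pierce} D.~Pierce. Fields with several commuting derivations. \emph{J. Symb.
Log.} 79 (2014), 1--19.

\bibitem{Seidenberg} A.~Seidenberg. An elimination theory for differential algebra.
\emph{Univ. California Publ. Math.} 3 (1956), 31--66.

\end{thebibliography}

\end{document}
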